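# Global dynamics of necrotic tumors of arbitrary shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Byrne–Chaplain free boundary model of necrotic tumor growth far from equilibrium. We prove well-posedness for arbitrary regular initial domains, with no assumption on the necrotic core. For the planar multi-layer problem we prove that, once the cell adhesion exceeds a threshold independent of the initial data, every global solution converges exponentially to the flat dormant state. For bounded planar tumors we prove that a small simply connected seed of any shape either breaks down in a short initial interval or converges to the dormant disc. This holds for every adhesion above the linear stability threshold. Nearly round seeds converge unconditionally in every dimension. Finally, we show that breakdown does occur.

## 1. Introduction

### The model

Fix $\mu,\nu>0$ and $\hat\sigma,\tilde\sigma\in(0,\bar\sigma)$. A tumor $\Omega(t)$ with surface $\Gamma(t)$, nutrient $\sigma$ and pressure $p$ evolves by

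$$
\begin{aligned}
&\Delta\sigma=\sigma\mathbf 1_{\{\sigma>\hat\sigma\}},\qquad
-\Delta p=g:=\mu(\sigma-\tilde\sigma)\mathbf 1_{\{\sigma>\hat\sigma\}}-\nu\mathbf 1_{\{\sigma\le\hat\sigma\}}&&\text{in }\Omega(t),\\
&\sigma=\bar\sigma,\qquad p=\gamma\kappa,\qquad V=-\partial_np&&\text{on }\Gamma(t).
\end{aligned}\tag{1.1}
$$

Here $\kappa$ is the sum of the principal curvatures, $V$ is the outward normal velocity, and $\gamma>0$ is the adhesion. The *necrotic core* is $\{\sigma=\hat\sigma\}$. The equations hold in $W^{2,r}_{\rm loc}$ for all $r<\infty$, which encodes the transmission conditions at the core. The model goes back to Byrne and Chaplain [BC]. We consider two geometries.

* **(L) Layers**, as in Wu [W]. Here $n=2$ and $\Omega=\{0<y<\rho(x)\}$ with $x\in\mathbb R/2\pi\mathbb Z$. The surface $\Gamma$ is the graph of $\rho>0$, and $\sigma_y=p_y=0$ on $y=0$.
* **(B) Bounded tumors**, as in Cui [C2]. Here $\Omega\subset\mathbb R^n$, $n\ge2$, is a bounded domain with connected boundary $\Gamma$.

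### Previous results

For radial tumors, global convergence and the formation of the core are known [C1, SHW]. Without symmetry, the known stability results are local. The nonnecrotic case is treated in [FH, CE]. With necrosis, Wu [W] proved that the flat equilibrium is locally stable above a threshold value of $\gamma$ and unstable below it. Cui [C2] proved the analogue for the ball in $\mathbb R^3$. Both track the core by the Nash–Moser theorem, so even their existence results need nearly symmetric data with a smooth, already formed core.

When $g=0$, (1.1) is the one-phase Hele-Shaw flow with surface tension. There too, convergence of classical solutions is known near equilibrium [CP, MW, DK]. Large-data convergence is known for flat (minimizing-movement) solutions of the planar *two-phase* flow [JMPS], whose dissipation controls the potential on both sides of the interface. I know of no earlier convergence theorem for (1.1) that allows arbitrary nonsymmetric shapes.

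### Results

Write $h^s$ for the little Hölder spaces, and set
$$X_0=h^{3/5},\qquad X=h^{2+2/3},\qquad X_1=h^{3+3/5}.$$
A domain as in (L) or (B) is *admissible* if $\rho$, respectively $\Gamma$, is of class $X$. Unless stated otherwise, constants depend only on $n,\mu,\nu,\hat\sigma,\tilde\sigma,\bar\sigma$.

The *size* $R$ of $\Omega$ is its mean height in (L) and the radius of a ball of equal volume in (B). Its *deviation* $d(\Omega)$ is $\|\rho-R\|_X$ in (L). In (B) it is the infimum of $\|\zeta\|_X$ over representations $\Gamma=\{x_0+R(1+\zeta(\omega))\omega:|\omega|=1\}$. In the plane, $L$ is the length of $\Gamma$ and $A=|\Omega|$.

In each geometry there is exactly one size $R_s$ at which the flat layer, or the ball, is stationary (Lemma 10). We say that a solution **becomes dormant** if it is global and converges exponentially in $X$ to this layer, or to a fixed ball of radius $R_s$.

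**Theorem 1 (well-posedness).** Every admissible domain generates a unique maximal solution on an interval $[0,T^*)$, in the class described in §2. The solution depends continuously on the data. If $T^*<\infty$, no sequence $\Omega(t_j)$ with $t_j\uparrow T^*$ converges in $X$ to an admissible domain.

Thus the core may appear, vanish, split or become singular without interrupting the evolution.

**Theorem 2 (global stability of layers).** There are $\gamma_0$ and $C_0$ such that, for every $\gamma\ge\gamma_0$ and **every** admissible initial layer, either
$$T^*\le C_0\big(1+\max\rho_0+\log^+(1/A_0)\big)$$
or the solution becomes dormant. In particular, for $\gamma\ge\gamma_0$ the flat layer is the only stationary solution, and there are no nonconstant periodic solutions and no unbounded global solutions.

For bounded tumors, let $\gamma_*\in(0,\infty)$ be the explicit number (5.6). The dormant ball is linearly unstable for $\gamma<\gamma_*$.

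**Theorem 3 (bounded tumors).** There are $C_0,d_0>0$, and numbers $\eta(\gamma)>0$ for $\gamma>\gamma_*$, with the following property. Call $\Lambda>0$ *allowed* if
$$\text{(a) }\ \gamma\ge C_0(1+\Lambda),\qquad\text{or}\qquad\text{(b) }\ \gamma>\gamma_*\ \text{ and }\ \Lambda\le\eta(\gamma).$$

1. Let $n=2$, and let $\Omega_0$ be **any** admissible simply connected domain for which $L_0A_0$ is allowed. Then either $T^*\le C_0L_0A_0/\gamma$ or the solution becomes dormant.
2. Let $n\ge2$, let $d(\Omega_0)\le d_0$, and let $R_0^3$ be allowed. Then the solution becomes dormant.

Small seeds have no core. So when the dormant ball is necrotic, case (b) follows a nonsymmetric tumor through growth, the onset of necrosis, and dormancy.

**Theorem 4 (breakdown occurs).** For every $\gamma>0$ there are smooth layers with $T^*<\infty$. There are also smooth simply connected planar domains with $L_0A_0$ arbitrarily small and $T^*<\infty$.

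So the first alternative in Theorems 2 and 3(1) cannot be removed. As in [W], a solution of (L) is required to remain a graph. The convergence results for arbitrary shapes are two-dimensional, and we do not claim that $\gamma_0$ equals the linear threshold of [W].

The proof of Theorem 3(1) also applies when $g=0$. It shows that a simply connected planar Hele-Shaw drop which survives beyond time $CL_0A_0/\gamma$ converges exponentially to a disc.

The main new tools are three inequalities for the harmonic extension of the curvature (§3). Their constants do not depend on the domain.

## 2. Well-posedness

We treat layers by even reflection in $y=0$, so that they become domains in a flat cylinder. Put $w=\sigma-\hat\sigma$ and $\bar w=\bar\sigma-\hat\sigma$. Then $w$ is the unique solution of the obstacle problem
$$\Delta w=w+\hat\sigma\mathbf 1_{\{w>0\}},\qquad w\ge0,\qquad w|_\Gamma=\bar w.$$
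It lies in every $W^{2,r}$ and obeys the comparison principle [F]. In particular $0\le w\le\bar w$ and $|g|\le C$. We use the standard nondegeneracy property
$$w(x)>0,\quad B_r(x)\subset\Omega\quad\Longrightarrow\quad\sup_{B_r(x)}w\ge\hat\sigma r^2/2n. \tag{2.1}$$
It shows that the living set $\{w>0\}$ lies within a fixed distance of $\Gamma$. We also have
$$\sup(\bar\sigma-\sigma)\le C|\Omega|^{2/n}\qquad\text{if }|\Omega|\le1. \tag{2.2}$$
To see this, extend $v=\bar\sigma-\sigma$ by zero, so that $-\Delta v\le\bar\sigma$. The mean value inequality on balls of volume $4|\Omega|$ gives $\sup v\le\frac12\sup v+C|\Omega|^{2/n}$.

The discontinuous source can be written linearly in terms of $w$. Since $\mathbf 1_{\{w>0\}}=(\Delta w-w)/\hat\sigma$,
$$g=a\Delta w+(\mu-a)w-\nu,\qquad a:=\frac{\nu+\mu(\hat\sigma-\tilde\sigma)}{\hat\sigma}. \tag{2.3}$$
This identity makes it unnecessary to track the core.

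Write $p=\gamma H+z$, where
$$\Delta H=0,\quad H|_\Gamma=\kappa,\qquad-\Delta z=g,\quad z|_\Gamma=0,\qquad q:=-\partial_nz.$$
If length is measured in units of $\lambda$ and time in units of $\lambda^3/\gamma$, then, with $H,z,q$ defined in the new variables, the problem becomes
$$V=-\partial_nH+\varepsilon q,\qquad\varepsilon=\lambda^3/\gamma,\qquad\Delta w=\lambda^2\big(w+\hat\sigma\mathbf 1_{\{w>0\}}\big). \tag{2.4}$$

Fix a smooth reference surface $\Sigma$. Describe nearby surfaces by normal height functions $\zeta$ that are small in $C^1$ and bounded in $C^2$. Regard $q(\zeta)$ as a function on $\Sigma$.

**Lemma 5.** Let $0<\theta<1$. Then $\|q(\zeta)\|_{C^\theta}\le C$ for all $\lambda>0$. For $\lambda\le\lambda_1$,
$$\|q(\zeta_1)-q(\zeta_2)\|_{C^\theta}\le C(\lambda_1)\|\zeta_1-\zeta_2\|_{C^2}.$$
The constants may depend on $\theta$, $\Sigma$ and the $C^2$ bound.

*Proof.* The first claim follows from $|g|\le C$ and $W^{2,r}$ estimates.

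Put $e=\|\zeta_1-\zeta_2\|_{C^2}$. Extend $w_i$ by $\bar w$ outside $\Omega_i$. These functions are uniformly Lipschitz, so $|w_1-w_2|\le Ce$ outside $\Omega_1\cap\Omega_2$. By comparison, the same bound holds everywhere.

Pull back to the reference domain by the usual diffeomorphisms, which depend affinely on $\zeta_i$. The pulled-back Laplacians differ by $O(e)$ in $\mathcal L(W^{2,r},L^r)$. The pullbacks $W_i$ of $w_i$ are bounded in $W^{2,r}$ and satisfy $\|W_1-W_2\|_\infty\le Ce$.

In a fixed collar of $\Sigma$ both $W_i$ are positive, so their equations are linear there. Also $W_1-W_2=0$ on $\Sigma$. The local boundary estimate gives $\|W_1-W_2\|_{W^{2,r}}\le Ce$ in a smaller collar.

By (2.3), the function $\tilde z=z+a\lambda^{-2}(w-\bar w)$ solves
$$-\Delta\tilde z=(\mu-a)w-\nu,\qquad\tilde z|_\Gamma=0.$$
Hence the pullbacks of $\tilde z_1,\tilde z_2$ differ by $O(e)$ in $W^{2,r}$. Since $q=-\partial_n\tilde z+a\lambda^{-2}\partial_nw$, taking $r$ large proves the claim for $\lambda$ bounded away from zero.

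For small $\lambda$ we have $\bar w-w\le C\lambda^2$, so there is no core and $g=\mu(\sigma-\tilde\sigma)$. We then estimate $z$ directly in the same way. ∎

We use two published results.

**[ES].** In a chart as above, the flow $V=-\partial_nH$ has the form $\zeta_t+\mathcal A(\zeta)\zeta=\mathcal F(\zeta)$. The pair $(\mathcal A,\mathcal F)$ is smooth from an open subset of $X$ into $\mathcal L(X_1,X_0)\times X_0$. For each $\alpha\in(0,2/3)$, the operator $-\mathcal A(\zeta)$ generates an analytic semigroup on $h^\alpha$ with domain $h^{3+\alpha}$. The proof is by localization at $\Sigma$ and applies in any flat ambient manifold; it is used in this way for layers in [W].

**[DG, CS].** Generation on this scale gives continuous maximal regularity. Write $X=(X_0,X_1)_\vartheta$ for the continuous interpolation space. If $(\mathcal A,\mathcal F)$ is locally Lipschitz, the equation has a unique maximal solution in
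$$C([0,T);X)\cap C((0,T);X_1)\cap C^1((0,T);X_0),\qquad t^{1-\vartheta}\|\zeta(t)\|_{X_1}\to0\ \text{ as }t\downarrow0.$$
These solutions form a locally Lipschitz semiflow. For data in $X_1$ they are $C^1$ into $X_0$ up to $t=0$. Moreover, let $\mathcal L=\mathcal A(0)+B$ with $B\in\mathcal L(X,X_0)$. Solutions of $\zeta_t+\mathcal L\zeta=f$ on $(0,T']$, $T'\le T$, satisfy
$$\sup_t\big(\|\zeta\|_X+t^{1-\vartheta}\|\zeta\|_{X_1}\big)\le C_T\Big(\|\zeta(0)\|_X+\sup_t t^{1-\vartheta}\|f\|_{X_0}\Big). \tag{2.5}$$

A *solution* of (1.1) is a family of admissible domains that belongs to this class in charts, locally in time.

*Proof of Theorem 1.* Equation (2.4) adds to $\mathcal F$ a term $\varepsilon Q(\zeta)$, where $Q$ is $q$ times a smooth function of $(\zeta,\nabla\zeta)$ and the base point. By Lemma 5, $Q:X\to X_0$ is locally Lipschitz. The quoted results therefore apply. The last assertion holds because the existence time is locally bounded below in $X$. ∎

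## 3. Three geometric inequalities

In this section $n=2$ and $\Gamma$ is of class $X_1$. Let $\tau=(\tau_1,\tau_2)$ be the unit tangent, so that $\tau_s=-\kappa n$. Set
$$\delta=\int_\Omega|\nabla H|,\qquad D=\int_\Omega|\nabla H|^2.$$
The number $\delta$ is scale invariant, and $\delta^2\le AD$.

The first inequality uses a weighted version of Weinberger's $P$-function [We]. It is related to the proof by Alazard and Bresch [AB] that the $L^2$ norm of a graph decreases under Hele-Shaw flow with surface tension.

**Lemma 6.** Let $f>0$ be smooth with $|\nabla f|^2\le2f\Delta f$. In case (L), let $f$ be periodic in $x$ and even in $y$. Then
$$\int_\Omega fH\le\frac12\int_\Gamma f\,ds.$$

*Proof.* Solve $-\Delta u=f$ with $u|_\Gamma=0$. Put
$$P=|\nabla u|^2+fu,\qquad B=\nabla^2u+\tfrac f2I.$$
By Hopf's lemma, $P>0$ on $\overline\Omega$. Direct computation gives
$$\nabla P=2B\nabla u+u\nabla f,\qquad\Delta P=2|B|^2+u\Delta f.$$
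By Cauchy–Schwarz,
$$|\nabla P|^2\le(|\nabla u|^2+fu)\big(4|B|^2+u|\nabla f|^2/f\big)\le2P\Delta P.$$
Thus $\sqrt P$ is subharmonic.

On $\Gamma$ we have $u_n<0$ and $u_{nn}+\kappa u_n=-f$. Hence $\partial_n\sqrt P=-u_{nn}-f/2=f/2+\kappa u_n$. Green's formula now gives
$$0\le\int_\Gamma\partial_n\sqrt P=\frac12\int_\Gamma f-\int_\Omega fH.\qquad∎$$

The next two lemmas show that a domain with small $\delta$ is nearly symmetric. Trace inequalities cannot be used here, because thin necks and tentacles are not excluded in advance. We use balance of forces instead.

**Lemma 7.** There are absolute constants $\delta_0,C$ such that every bounded simply connected planar domain with $\delta\le\delta_0$ satisfies
$$\int_\Gamma|\kappa-2\pi/L|\,ds\le C\delta^{1/3}.$$
For any value of $\delta$, one has $\int_\Omega|H|\le L(1+\delta)$.

*Proof.* For the first claim, scale so that $L=2\pi$, and assume $\delta>0$. Let $l(h)$ be the length of $\{H=h\}$, and let $m(h)$ be the length of $\Gamma\cap\{\kappa<h\}$. The coarea formula gives $\int l(h)\,dh=\delta$.

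Almost every $h$ is a regular value of both $H$ and $\kappa$, and we use only such values. By the maximum principle, $\{H=h\}$ contains no closed curve. So it consists of finitely many disjoint arcs, which we call cuts, with endpoints on $\Gamma$.

Let $U$ be a component of $\{H<h\}$. It is a Jordan domain. Its boundary consists of a part $\Gamma_U\subset\Gamma$ and of cuts $C_j$ of lengths $l_j$. Put $l_U=\sum l_j$ and $P_U=|\Gamma_U|+l_U$.

Since $\Omega$ is simply connected, $C_j$ separates from $U$ a subdomain $\Omega_j$, and these subdomains are disjoint. Let $\Gamma_j$ be the arc of $\Gamma$ bounding $\Omega_j$, running from $a_j$ to $b_j$. As $H-h$ vanishes on $C_j$,
$$\int_{\Omega_j}\nabla H=\int_{\Gamma_j}(\kappa-h)n\,ds=\tau(a_j)-\tau(b_j)-h\int_{\Gamma_j}n\,ds.$$
The last integral has modulus $|a_j-b_j|\le l_j$. Therefore
$$|\tau(a_j)-\tau(b_j)|\le\int_{\Omega_j}|\nabla H|+|h|l_j. \tag{3.1}$$

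Place the origin in $U$, so that $|x|\le P_U/2$ on $\overline U$. Integrate $(x\cdot\tau)_s=1-\kappa\,x\cdot n$ over $\Gamma_U$, and apply the divergence theorem to $Hx$ on $U$. This gives
$$|\Gamma_U|=\int_U(2H+x\cdot\nabla H)-h\sum_j\int_{C_j}x\cdot n+\sum_j\big(a_j\cdot\tau(a_j)-b_j\cdot\tau(b_j)\big).$$
With (3.1), we obtain
$$P_U\le2h|U|+2l_U+P_U\big(\delta/2+|h|\,l(h)\big). \tag{3.2}$$
Each cut borders exactly one such component, so $\sum_Ul_U=l(h)$.

*Negative levels.* For $k\ge0$, put $e_k=\int_{-2^{k+1}}^{-2^k}l(h)\,dh$. Choose $h_k\in(-2^{k+1},-2^k)$ with $l(h_k)\le2^{-k}e_k$. If $\delta\le1/5$, then (3.2) gives $P_U\le4l_U$, and hence $m(h_k)\le4\cdot2^{-k}e_k$. Since $m$ is nondecreasing,
$$\int_{-\infty}^{-2}m\le\sum_k2^{k+1}m(h_k)\le8\delta.$$

*A level just below 1.* Put $\eta=\delta^{1/3}$, and choose $h\in(1-2\eta,1-\eta)$ with $l(h)\le\eta^2$. The isoperimetric inequality gives both $|U|\le P_U^2/4\pi$ and $|U|\le|\Omega|\le\pi$. Hence $|U|\le P_U/2$. For small $\eta$, (3.2) yields $\eta P_U\le4l_U$. Thus $m(1-2\eta)\le4\eta$.

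Finally $\int\kappa\,ds=2\pi$, so
$$\int|\kappa-1|\,ds=2\int_{-\infty}^1m\le2(8\delta+12\eta+4\pi\eta).$$

For the second claim, let $I$ be a component of a generic horizontal slice of $\Omega$. The divergence theorem on one side of $I$ gives $|\int_IH\,dx|\le2+\delta$. Hence
$$\int_I|H|\,dx\le2+\delta+\frac L2\int_I|H_x|\,dx.$$
The number of components, integrated over $y$, is at most $L/2$. Summing and integrating proves the claim. ∎

**Lemma 8.** Every layer satisfies
$$\max|\tau_2|\le\sqrt{2\delta}+2\delta,\qquad\int_\Omega|H|\le C(L+A)(1+\delta).$$

*Proof.* Take $\tau=(1,\rho')/\sqrt{1+\rho'^2}$, where primes denote $x$-derivatives. Then $\tau_1'=\kappa\rho'$ and $\tau_2'=-\kappa$. Put
$$\bar H=\frac1\rho\int_0^\rho H\,dy,\qquad F=\tau_1-\rho\bar H.$$
Since $F'=-\int_0^\rho H_x\,dy$, the range of $F$ is a closed interval $I$ of length at most $\delta$. Also $|\bar H-\kappa|\le\int_0^\rho|H_y|\,dy$, so
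$$\int_0^{2\pi}|\tau_2'+\bar H|\,dx\le\delta. \tag{3.3}$$

The set $\{t\in[0,1]:\sqrt{1-t^2}\in I\}$ is empty or an interval of length at most $\sqrt{2\delta}$. Suppose $\max\tau_2>\sqrt{2\delta}+2\delta$. Then $[0,\max\tau_2]$ contains a closed interval $J$ of length greater than $\delta$ that avoids this set. Consequently $\bar H=(\tau_1-F)/\rho$ has one fixed sign wherever $\tau_2\in J$.

But $\tau_2$ is periodic and vanishes somewhere, so it traverses $J$ both upward and downward. One of these traversals contradicts (3.3). The same argument applies to $-\tau_2$.

By (3.3), $|\bar H|\le\delta/2\pi$ at some point. The oscillation of $\rho\bar H=\tau_1-F$ is at most $1+\delta$. The second claim now follows from
$$\int_0^\rho|H|\,dy\le|\rho\bar H|+\rho\int_0^\rho|H_y|\,dy,\qquad\max\rho\le\frac A{2\pi}+\frac L2,\qquad L\ge2\pi.\qquad∎$$

## 4. Every surviving planar tumor becomes nearly symmetric

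**Proposition 9.** Consider a planar solution of (2.4). In case (B), assume $A_0=\pi$. In case (L), assume that $A_0$ lies in a fixed compact subset of $(0,\infty)$, on which the constants may depend.

For every $d_0>0$ there are $C_1,c_1>0$ with the following property. If $\varepsilon L_0\le c_1$ and the solution exists on $[0,C_1L_0]$, then at some time in this interval
$$d(\Omega(t))\le d_0,\qquad A_0/2\le A(t)\le2A_0.$$

*Proof.* Put $T=C_1L_0$. We choose $C_1$ large and then $c_1$ small. Note that $L_0\ge2\pi$. Since $|A'|=\varepsilon|\int g|\le C\varepsilon A$, the area bound holds on $[0,T]$.

*Step 1: an interval of small dissipation.* By Green's formula and Lemmas 7 and 8,
$$L'=\int_\Gamma\kappa V=-D+\varepsilon\int_\Omega gH\le-D+C\varepsilon L(1+\sqrt D)\le-\frac D2+C(\varepsilon L+\varepsilon^2L^2).$$
If $c_1C_1$ is small, a continuity argument gives $L\le2L_0$ on $[0,T]$ and $\int_0^TD\le3L_0$.

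Put $\eta=12/C_1$. Some subinterval of length 2 has $\int D\le\eta$. Hence there is $t_1\in(0,T-1]$ with
$$D(t_1)\le\eta,\qquad\int_{t_1}^{t_1+1}D\le\eta.$$

Let $\bar\kappa$ be the mean of $\kappa$ over $\Gamma$; it equals $2\pi/L$ in (B) and $0$ in (L). Put $k=\kappa-\bar\kappa$ and $E=\int_\Gamma k^2$.

By Lemmas 7 and 8, $\Gamma(t_1)$ is $C^1$-close to a circle or a horizontal line. Such domains have uniform trace and Poincaré constants. Therefore $L(t_1)\le C$ and $E(t_1)\le CD(t_1)\le C\eta$.

The $C^1$-closeness and the bound on $L$ persist as long as $LE\le K_0$, where $K_0$ is a small fixed constant, because $\int|k|\le\sqrt{LE}$. We work in the part of $[t_1,t_1+1]$ before this bound first fails.

*Step 2: a curvature estimate.* In this step write $p=H+\varepsilon z$, so that $p|_\Gamma=\kappa$ and $V=-p_n$. From $\kappa_t=-V_{ss}-\kappa^2V$ we get
$$E'=2\int_\Gamma p_{ss}p_n+\int_\Gamma\kappa(\kappa^2-\bar\kappa^2)p_n.$$
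Reilly's identity [R] in the plane reads
$$\int_\Omega\big((\Delta p)^2-|\nabla^2p|^2\big)=\int_\Gamma\big(2p_{ss}p_n+\kappa|\nabla p|^2\big).$$

Both formulas hold at our regularity. Indeed $\kappa_s,V\in C^{3/5}\subset W^{1/2,2}(\Gamma)$ and $p\in W^{2,2}(\Omega)$. The term $\int p_{ss}p_n$ is a duality pairing, and the formulas follow by smoothing the height function and $p$, respectively.

Set $Y=\|\nabla^2p\|_{L^2(\Omega)}$ and $Z=\|\nabla p\|_{L^2(\Omega)}$. Then $Z^2\le D+C\varepsilon^2$, and
$$E'+Y^2=\varepsilon^2\int_\Omega g^2-\int_\Gamma\kappa|\nabla p|^2+\int_\Gamma\kappa(\kappa^2-\bar\kappa^2)p_n. \tag{4.1}$$
With norms taken on $\Gamma$, the trace inequalities give
$$\|\nabla p\|_2^2\le CZ(Y+Z),\qquad\|\nabla p\|_4\le C(Y+Z),\qquad\|k\|_2\le CZ.$$
Since $k$ has mean zero,
$$\|k\|_\infty^2\le2\|k\|_2\|k_s\|_2\le C\sqrt E\,(Y+Z).$$
Also $|\kappa|\le C+|k|$ and $|\kappa(\kappa^2-\bar\kappa^2)|\le C(|k|+|k|^3)$. So the boundary terms in (4.1) are at most
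$$CZ(Y+Z)+C\sqrt E\,(Y+Z)^2.$$
For small $K_0$ we conclude that
$$E'+\tfrac12Y^2\le C(D+\varepsilon^2).$$

*Step 3: conclusion.* Integration gives $E\le C(\eta+\varepsilon^2)$. For small $\eta$ and $\varepsilon$, the bound $LE\le K_0$ therefore holds on all of $[t_1,t_1+1]$. On this interval we also have $\int(Y^2+Z^2)\,dt\le C(\eta+\varepsilon^2)$.

At some time, then, $\|\kappa_s\|_4^2\le C(\eta+\varepsilon^2)$. At that time $k$ is small in $C^{3/4}$. Hence the height function is small in $C^{2+3/4}\subset X$. ∎

## 5. Nearly symmetric tumors

### Symmetric solutions

Let $\Phi(R)$ be the normal velocity of the flat layer or ball of size $R$. It is continuous by Lemma 5. Results like the next one appear in [C1, SHW, W]; we give a proof that covers all our parameters.

**Lemma 10.** The function $\Phi$ has a unique zero $R_s>0$. On each compact subset of $(0,\infty)$, the quotient $\Phi(R)/(R-R_s)$ is bounded above by a negative constant. In case (B), $\Phi(R)/R\to\mu(\bar\sigma-\tilde\sigma)/n$ as $R\to0$.

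*Proof.* Let $R_c$ be the size at which the core appears. For layers, $\cosh R_c=\bar\sigma/\hat\sigma$ and
$$\Phi(R)=\begin{cases}\mu(\bar\sigma\tanh R-\tilde\sigma R),&R\le R_c,\\ \Phi(R_c)-\nu(R-R_c),&R\ge R_c.\end{cases}$$
The claims follow from this formula.

For balls, let $K\ge0$ be the core radius, and let $\langle\sigma\rangle$ be the mean of $\sigma$ over the living shell. Then $\Phi$ is a positive continuous multiple of
$$G(R)=\mu(\langle\sigma\rangle-\tilde\sigma)-\nu\frac{K^n}{R^n-K^n}.$$
For $R\le R_c$, rescale to $\Delta\sigma=R^2\sigma$ in the unit ball. The maximum principle gives $\partial_R\sigma<0$, so $G'<0$. Also $\sigma\to\bar\sigma$ as $R\to0$, which gives the stated limit.

For $R>R_c$ and $r\ge K$,
$$\sigma(r)=\hat\sigma+\int_K^r\!\!\int_K^s(t/s)^{n-1}\sigma(t)\,dt\,ds.$$
Comparison for this Volterra equation shows that $\sigma(r)$ decreases with $K$, while $\sigma(K+x)$ increases with $K$. So $R$ increases with $K$, and $R-K$ decreases. Thus $K/R$ increases to 1, with difference quotients in $R$ locally bounded below by a positive constant. It remains to show that $\langle\sigma\rangle$ is nonincreasing in $K$.

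Use $\sigma$ as the independent variable. The inverse function $r(\sigma)$ increases with $K$. Put $v=r\sigma_r$ and $j=r^{n-1}\sigma_r$. Both vanish at $\hat\sigma$, and
$$(v^2/2)_\sigma=r^2\sigma-(n-2)v,\qquad(\log r)_\sigma=1/v,\qquad(j^2/2)_\sigma=r^{2n-2}\sigma.$$
By the first equation, $v$ increases with $K$. By the second, for $K_2>K_1$ the ratio $r_2/r_1$ is nonincreasing in $\sigma$. By the third, so is $j_2/j_1$. Hence $j(\sigma)/j(\bar\sigma)$ is nondecreasing in $K$. Since $r^{n-1}dr=dj/\sigma$,
$$\frac1{\langle\sigma\rangle}=\frac1{\bar\sigma}+\int_{\hat\sigma}^{\bar\sigma}\frac{j(\sigma)}{j(\bar\sigma)}\frac{d\sigma}{\sigma^2},$$
and this is nondecreasing in $K$. ∎

Since $\frac{d}{dt}|\Omega|=\int_\Gamma q$, Lemma 5 gives, for small $d$,
$$R'=\Phi(R)+O(Rd). \tag{5.1}$$
This is uniform for bounded $R$ in (B), and for $R$ in compact subsets of $(0,\infty)$ in (L).

In case (B), (2.1) shows that the core fills most of any large, nearly round tumor. Fix $R_+>2R_s$ such that $\int g\le-\nu|\Omega|/2$ whenever $R\ge R_+$ and $d$ is small. Then, for sufficiently small $d$,
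$$R'\ge cR\quad\text{if }R\le R_s/2,\qquad R'\le-cR\quad\text{if }R\ge2R_s. \tag{5.2}$$

### Contraction of the deviation

In case (B), use (2.4) with $\lambda$ equal to the size at the starting time. In case (L), take $\lambda=1$, and let the starting size lie in a fixed compact interval $J\subset(0,\infty)$, on which the constants may depend.

**Lemma 11.** There are $T,C,d_1,\varepsilon_1>0$ with the following property. If the starting deviation $d$ is at most $d_1$ and $\varepsilon\le\varepsilon_1$, then the solution of (2.4) exists on $[0,T]$, and
$$d(\Omega(T))\le d/2+Ce,\qquad\sup_{[0,T]}d(\Omega(t))\le C(d+e).$$
Here $e=\varepsilon$ in case (B) with $R>R_+$, and $e=0$ otherwise. In case (B), the center moves by $O(d+e)$ in the rescaled variables.

*Proof.* Over the unit sphere, or the line $y=R$, the equation is
$$\zeta_t+\mathcal L_0\zeta=N(\zeta)+\varepsilon Q(\zeta).$$
The linearized Hele-Shaw operator $\mathcal L_0$ acts on spherical harmonics of degree $k$ by $k(k-1)(k+n-1)$. For layers it acts on Fourier modes by $|k|^3\tanh(|k|R)$.

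This operator has compact resolvent. Hence $e^{-t\mathcal L_0}$ converges in $\mathcal L(X)$ to the projection $\Pi$ onto its kernel. The kernel consists of the constants, together with the first harmonics in case (B). Fix $T$ with $\|e^{-T\mathcal L_0}-\Pi\|\le1/100$.

Constants $b$ are Hele-Shaw equilibria, so $N(b)=0$. The quasilinear structure then gives
$$\|N(b+\zeta)\|_{X_0}\le C(|b|+\|\zeta\|_X)\|\zeta\|_{X_1}.$$
Let $b(t)=O(\varepsilon)$ be the symmetric solution with $b(0)=0$. Write our solution as $b+\zeta$, with $\|\zeta(0)\|_X\le2d$. By Lemma 5,
$$\zeta_t+\mathcal L_0\zeta=f,\qquad\|f\|_{X_0}\le\eta\|\zeta\|_{X_1}+Ce,$$
where $\eta$ is as small as we wish as long as $\|\zeta\|_X$ and $\varepsilon$ are small.

Estimate (2.5) and a continuity argument give
$$\|\zeta(t)\|_X+t^{1-\vartheta}\|\zeta(t)\|_{X_1}\le C(d+e). \tag{5.3}$$
Since $X_1\subset X$ is compact, the solution continues up to $T$. Applying (2.5) to the difference from the linear solution gives
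$$\|\zeta(T)-\Pi\zeta(0)\|_X\le(1/50+C\eta)d+Ce. \tag{5.4}$$

It remains to remove $\Pi\zeta(0)$. For layers it is a constant, and we subtract the mean height.

For balls it has the form $b_1+\xi\cdot\omega$, with $|b_1|+|\xi|\le Cd$. Moving the center to $\xi$ subtracts $\xi\cdot\omega$ from the height function, up to an error. This error is $O((d+e)^2)$ in $C^0$, and it is $O(d+e)$ in $X_1$ by (5.3). By interpolation it is $o(d+e)$ in $X$.

After recentering, the radial function is a constant near 1 plus a remainder of norm at most $d/10+Ce$. The size lies between the minimum and maximum of the radial function. Normalizing by the size therefore gives deviation at most $d/2+Ce$. The bound at intermediate times follows from (5.3). ∎

**Proposition 12.**

1. In case (L), let $J\subset(0,\infty)$ be a compact interval with $R_s$ in its interior. There are $d_0,\gamma_1>0$ such that every solution with $R_0\in J$, $d(\Omega_0)\le d_0$ and $\gamma\ge\gamma_1$ becomes dormant.
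2. Theorem 3(2) holds.

*Proof for layers and under hypothesis (a).* Choose $d_0$ small, and then $\varepsilon_0\ll d_0$. As long as $\varepsilon\le\varepsilon_0$, we can iterate Lemma 11. The deviation is at most $d_0$ at the end of each step and at most $Cd_0$ in between.

For layers, (5.1) and Lemma 10 keep $R$ in $J$. For bounded tumors, (5.2) keeps $R$ between $\min(R_0,R_s/2)$ and $\max(R_0,2R_s)$. Thus the hypothesis on $\gamma$ ensures $\varepsilon\le\varepsilon_0$ at every step. The step lengths are bounded above and below, so the solution is global.

In case (B), eventually $R\le2R_s<R_+$. So in both geometries $d$ eventually halves at each step. It decays exponentially, and the centers converge exponentially. By (5.1) and Lemma 10, $R\to R_s$ exponentially.

*Proof under hypothesis (b).*

*Step 1: linearization at the dormant ball.* Work in the original variables. Let $\sigma_s$ be the dormant nutrient and $K\ge0$ its core radius. Perturb the boundary by $t\zeta$, with $\zeta\in C^2$, and put $v^t=(w^t-w^0)/t$.

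The proof of Lemma 5 bounds $v^t$ in $L^\infty$. Monotonicity of the nutrient equation gives $v^t\Delta v^t\ge0$. By Caccioppoli's inequality, $v^t$ is therefore bounded in $W^{1,2}_{\rm loc}$.

Any limit $v$ solves $\Delta v=v$ in the living shell. By the collar estimate in Lemma 5, it has boundary value $-\sigma_s'(R_s)\zeta$. If $K>0$, then (2.1) shows that $w^t$ vanishes on each compact subset of $B_K$ for small $t$, so $v=0$ in $B_K$. If $K=0$, a possible singularity at the center is removable. In either case $v$ is unique and linear in $\zeta$.

Stationarity gives $z_r(R_s)=0$ and $z_{rr}(R_s)=-\mu(\bar\sigma-\tilde\sigma)$. By (2.3), the difference quotients of $q$ converge to
$$\mu(\bar\sigma-\tilde\sigma)\zeta-\partial_r\dot z,\qquad\text{where}\quad-\Delta\dot z=a\Delta v+(\mu-a)v,\quad\dot z|_{r=R_s}=0.$$
The convergence holds in $X_0$, by the $C^\theta$ bound in Lemma 5 with $\theta>3/5$. Since $q$ is Lipschitz on $C^2$, it is uniform on compact sets of directions. As $X\subset C^2$ is compact, $Q:X\to X_0$ is Fréchet differentiable at the dormant ball.

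Let $\phi_k$ solve
$$\phi''+\frac{n-1}r\phi'-\frac{k(k+n-2)}{r^2}\phi=\phi,\qquad\phi(R_s)=1,$$
with $\phi(K)=0$ if $K>0$, and with $\phi$ bounded if $K=0$. Test the equation for $\dot z$ against harmonic polynomials. We find that $Q'(0)$ acts on harmonics of degree $k$ by
$$m_k=\mu(\bar\sigma-\tilde\sigma)-\sigma_s'(R_s)\left[\mu\int_K^{R_s}\phi_k\Big(\frac r{R_s}\Big)^{k+n-1}dr+a\phi_k'(K)\Big(\frac K{R_s}\Big)^{k+n-1}\right]. \tag{5.5}$$
The last term is omitted if $K=0$.

By comparison, $0\le\phi_k\le\phi_0$. If $K>0$, this also gives $0\le\phi_k'(K)\le\phi_0'(K)$. Hence $m_k\to\mu(\bar\sigma-\tilde\sigma)>0$, and
$$\gamma_*:=\max_{k\ge2}\frac{R_s^3\,m_k}{k(k-1)(k+n-1)} \tag{5.6}$$
is positive and finite.

The full linearization $\mathcal L$ has eigenvalues $\gamma R_s^{-3}k(k-1)(k+n-1)-m_k$. We have $m_0=\Phi'(R_s)<0$ by Lemma 10, and $m_1=0$ by translation invariance. For $\gamma<\gamma_*$ one eigenvalue is negative. For $\gamma>\gamma_*$ all are positive except that of the translation modes.

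*Step 2: local stability.* Let $\gamma>\gamma_*$. Near the dormant ball the equation is $\zeta_t+\mathcal L\zeta=f$, with $\|f\|_{X_0}=o(1)\|\zeta\|_{X_1}$ as $\|\zeta\|_X\to0$. Repeat the proof of Lemma 11 with $\mathcal L$ in place of $\mathcal L_0$, with $b=e=0$, and with $\Pi$ the projection onto the first harmonics. The distance to the family of dormant balls halves at each step. So every domain in a neighborhood of that family becomes dormant. For $n=3$, this is the conclusion obtained in [C2] by a different method.

*Step 3: reaching that neighborhood.* Fix $R_1\le R_s/2$ with $R_1^3\le\varepsilon_0\gamma$. By Lemma 10, every ball converges to a dormant ball. By continuous dependence and compactness, there is $d_2>0$ such that all domains with $R\in[R_1/2,R_1]$ and $d\le d_2$ become dormant.

Now start with $R_0\ll R_1$ and $d\le d_0$, and iterate Lemma 11. Each step halves $d$ and multiplies $R$ by at most 2. By (5.2), some step ends with $R\in[R_1/2,R_1]$. This takes at least $\log_2(R_1/2R_0)$ steps, so by then $d\le2d_0R_0/R_1$. For small $R_0$ this is less than $d_2$. ∎

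## 6. Proofs of the global theorems

*Proof of Theorem 3(1).* Use (2.4) with $\lambda=R_0$. The rescaled area is $\pi$ and the rescaled length is $L_0/R_0$. Moreover
$$\varepsilon\,\frac{L_0}{R_0}=\frac{L_0A_0}{\pi\gamma}.$$
Under either hypothesis, this is at most $c_1$ for suitable $C_0$ and $\eta(\gamma)$.

Suppose $T^*>C_1L_0A_0/(\pi\gamma)$. By Proposition 9 there is a time at which $d\le d_0$ and $R^3\le2^{3/2}R_0^3\le L_0A_0$. Proposition 12(2) applies from that time on. ∎

*Proof of Theorem 2.* We show that every surviving solution reaches a range of lengths and areas that is independent of both $\gamma$ and the data. Work in the original variables, and set
$$\ell=(4\gamma/\nu)^{1/3},\qquad\varphi(y)=\cosh(y/\ell),\qquad f=\Delta\varphi=\varphi/\ell^2,$$
$$M=\int_\Omega\varphi=\ell\int_0^{2\pi}\sinh(\rho/\ell)\,dx,\qquad W=\int_\Gamma\varphi\,ds\ge L.$$
We may assume $\ell\ge1$. We have
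$$M'=-\gamma\int_\Gamma\varphi\,\partial_nH+\int_\Gamma\varphi q.$$

*The adhesion term.* Let $-\Delta u=f$ with $u|_\Gamma=0$. Then $\varphi+u$ is the harmonic extension of $\varphi|_\Gamma$. On $\Gamma$ we have $\varphi_{ss}=f\tau_2^2-\kappa\varphi_n$. Hence
$$\int_\Gamma\varphi\,\partial_nH=\int_\Gamma\kappa(\varphi_n+u_n)=\int_\Gamma f\tau_2^2-\int_\Omega fH.$$
The function $f$ satisfies the hypothesis of Lemma 6. Since $\Gamma$ is a graph, $\tau_1^2\,ds\le dx$. Using also $\cosh\le1+\sinh$ on $[0,\infty)$, we get
$$\int_\Gamma\varphi\,\partial_nH\ge\int_\Gamma f\Big(\frac12-\tau_1^2\Big)ds\ge\frac1{\ell^2}\Big(\frac W2-2\pi-\frac M\ell\Big). \tag{6.1}$$

*The growth term.* Green's formula gives $\int_\Gamma\varphi q=\int_\Omega(g\varphi+zf)$. Since $g\le C\mathbf 1_{\{w>0\}}\le C'\Delta w$, the function $z+C'(w-\bar w)$ is subharmonic. It vanishes on $\Gamma$, so $z\le C'\bar w$.

Split $\Gamma$ into arcs of length between 1 and 2. By (2.1), neighborhoods of these arcs of a fixed radius cover $\{w>0\}$. On each neighborhood, $\varphi$ varies by a bounded factor. Hence
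$$\int_{\{w>0\}}\varphi\le CW,\qquad|\{w>0\}|\le CL.$$
As $g\le-\nu+C\mathbf 1_{\{w>0\}}$, it follows that
$$\int_\Gamma\varphi q\le-\nu M+CW+C\ell^{-2}M,\qquad A'\le-\nu A+CL. \tag{6.2}$$

*Uniform bounds.* Combine (6.1) and (6.2), using $\gamma=\nu\ell^3/4$:
$$M'\le-\Big(\frac{\nu\ell}8-C\Big)W-\Big(\frac{3\nu}4-\frac C{\ell^2}\Big)M+\frac{\pi\nu\ell}2.$$
For $\gamma$ above a constant, this gives
$$(M/\ell)'+\frac\nu2\,(M/\ell)+\frac\nu{16}L\le\frac{\pi\nu}2.$$
For a large constant $C_2$, the quantity $\mathcal E=A+C_2M/\ell$ therefore satisfies
$$\mathcal E'+\frac\nu2\mathcal E+L\le C,\qquad\mathcal E(0)\le Ce^{\max\rho_0}.$$
Consequently, for $t\ge C(1+\max\rho_0)$ and as long as the solution exists,
$$A(t)\le C,\qquad\int_t^{t+1}L\le C.$$

By (2.2), there is $a_0\in(0,1)$ such that $g\ge c>0$ whenever $A\le a_0$. In that range $A'\ge cA$. Thus $A(t)\ge a_0$ for $t\ge C\log^+(1/A_0)$.

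*Conclusion.* Suppose $T^*$ exceeds the bound in the theorem, with $C_0$ large. Then there is a time $t_2<T^*-1$ with
$$a_0\le A(t_2)\le C_3,\qquad L(t_2)\le C_3,$$
where $a_0$ and $C_3$ are independent of $\gamma$ and the data.

Choose $J$ to contain $[a_0/4\pi,C_3/\pi]$, with $R_s$ in its interior. Let $d_0$ be given by Proposition 12(1). Apply Proposition 9 from time $t_2$, with $\lambda=1$ and $\varepsilon=1/\gamma$. For $\gamma$ above a constant, the solution reaches $d\le d_0$ and $R\in J$ within a further time $C/\gamma\le1$. It then becomes dormant by Proposition 12(1). ∎

**The core.** If a solution becomes dormant, the proof of Lemma 5 shows that $w$ converges uniformly. When the dormant core has nonempty interior, (2.1) then shows that the core is eventually nonempty and converges to the dormant core in Hausdorff distance. By (2.2), small initial tumors have no core.

## 7. Breakdown: proof of Theorem 4

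We solve forward from a borderline domain and then perturb it. The device of separating two touching sheets comes from the construction of splash singularities [CCFG]. Let $H_\pm$ be the harmonic extensions of the positive and negative parts of $\kappa$, so that $H=H_+-H_-$.

*Bounded tumors.* Take a smooth annular track of width 1 around the origin. Let it contain a long straight piece, and let its boundary curvature be at most $\eta$ in modulus. Cut across the straight piece and round the four corners convexly, in a way independent of $\eta$, leaving two flat end faces that coincide. In the universal cover of $\mathbb R^2\setminus\{0\}$ this is a smooth simply connected domain with $\kappa\ge-\eta$. The results of §2 apply there.

At the midpoint of each face, $-\partial_nH_+\ge c$. This follows from comparison in the fixed end cap and Hopf's lemma. At the same points $|\partial_nH_-|\le C\eta$, because $0\le H_-\le\eta$ and $H_-$ vanishes on the face.

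Fix $\eta$ small. Then take the physical scale $\lambda$ so small that $\varepsilon q$ in (2.4) is negligible. Both midpoints have $V>0$. So at a small time $t_1>0$, the projections of the two ends to the plane overlap.

By continuous dependence, the overlap persists if the initial domain is replaced by a close inner parallel domain. That domain is embedded in the plane. By uniqueness, its planar solution is the projection of the solution in the cover for as long as it exists in $[0,t_1]$. Hence it breaks down by time $t_1$. Since $\lambda$ is arbitrarily small, so is $L_0A_0$.

*Layers.* Attach a vertical finger of width $\lambda$ to the flat layer of height 1. In units of $\lambda$, give it a fixed smooth convex cap and two vertical walls of length $1/\eta$. Join the walls smoothly to the flat part by arcs with $-\eta\le\kappa\le0$. This is a smooth curve in the cylinder, so §2 provides a solution.

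Let $P_1$ be the point of the right wall at distance 1 below the cap, and let $P_2$ be the midpoint of that wall. As above, $-\partial_nH(P_1)\ge c-C\eta$. The bounded function $H_+$ vanishes on both walls, so it is exponentially small in $1/\eta$ near $P_2$. Hence $|\partial_nH(P_2)|\le C\eta$.

In the original variables, $|z|\le C$. The local gradient estimate gives $|q|\le C/\lambda$ at $P_1$ and $P_2$, whereas the adhesion term has order $\gamma/\lambda^2$. Choosing $\eta$ and then $\lambda$ small, we obtain $V(P_1)>V(P_2)$.

Thus at a small time $t_1>0$ the wall overhangs: its outward normal points downward somewhere. This persists under small perturbations of the initial curve. The initial curve $(x(s),y(s))$ is a smooth limit of graphs, obtained by replacing $x(s)$ with $(1-\iota)x(s)+2\pi\iota s/L$ and letting $\iota\downarrow0$. For small $\iota$, these layers break down by time $t_1$. ∎
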